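\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Div}{div}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cS{{\mathcal S}}
\def\fa{{\mathfrak a}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\ee{{\bf e}}
\def\phi{\varphi}

\begin{document}

\begin{center}
{\Large\sc Gradient ideals of hyperplane arrangements and the generalized Terao problem}
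\footnotetext{AMS Mathematics Subject Classification (2020). Primary 13D02, 14N20, 32S22; Secondary 13A30, 13C40, 13N15, 52C35.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the projective dimension of the module of logarithmic derivations of a hyperplane arrangement is not determined by the intersection lattice, even within a connected family over a fixed field. Thus the natural extension of Terao's conjecture fails for every positive value of the projective dimension. Our smallest example has eleven hyperplanes in four variables, and in higher rank the gap can be arbitrarily large. We also show that neither tameness nor the linear type property of the gradient ideal is combinatorial. The proofs view the gradient ideal as an ideal of minors fixing a block of a Hilbert--Burch matrix, and study the cokernel of that block.
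\end{abstract}

\section*{Introduction}

This paper is about the module $D(\cA)$ of logarithmic derivations of a central hyperplane arrangement $\cA$ of rank $d$. Up to a free summand, it is the syzygy module of the gradient ideal $J_F$ of the defining form $F$. Terao's conjecture (\cite[Conjecture 4.138]{OT}) asserts that, over a fixed field, the intersection lattice of $\cA$ decides whether $D(\cA)$ is free. Freeness is the case $\pd D(\cA)=0$, and one is led to the {\em generalized Terao problem}:
\begin{center}
{\em Over a fixed field, does the intersection lattice of $\cA$ determine $\pd D(\cA)$?}
\end{center}
Equivalently, does the lattice determine the depth of the Milnor algebra?

There is a body of positive evidence. Rose and Terao (\cite{RT}) and Yuzvinsky (\cite{Yuz}) found the value $d-2$ for generic arrangements. Kung and Schenck (\cite{KS}) obtained combinatorial lower bounds. Abe (\cite{Abe1}) developed addition--deletion theorems for the projective dimension, and found a class of arrangements for which it is combinatorial. Abe, K\"uhne, M\"ucksch and M\"uhlherr (\cite{AKMM}) characterized the graphic arrangements of projective dimension at most one. In rank three the problem is Terao's conjecture itself, which Barakat and K\"uhne (\cite{BK}) verified up to fourteen lines.

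On the negative side, Ziegler (\cite{Zie}) showed that the graded Betti numbers of $D(\cA)$ are not combinatorial. His example has been analyzed and carried to higher rank by DiPasquale, Sidman and Traves (\cite{DST}) and by Abe, K\"uhne and Pokora (\cite{AKP}). The two members of Ziegler's pair have the same projective dimension, and we know of no earlier pair for which the {\em length} of the resolution changes. The same question is asked of tameness, a hypothesis in many theorems on arrangements. Abe (\cite{Abe2}) found cases where it is combinatorial.

We answer both questions in the negative. For instance, the arrangements defined by
$$xy(x-y)(x-tz)(y-z)(x+y-z)(x+y-2z)(x+y-tz)(x+y-2tz)\,w(z+w),$$
with $t\notin\{0,\frac12,1,2\}$, all have the same lattice. Their projective dimension is $2$ if $t=-1$, and $1$ otherwise. Terao's conjecture itself is not settled here, since none of our arrangements in the main theorems is free.

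The method comes from Lira, Oliveira, Ramos and Simis (\cite[Section 3]{LORS}), who build on \cite{AS}. Let $I$ be a perfect ideal of codimension two, and let $J\subset I$ be generated by the maximal minors fixing a block $\Phi_2$ of its Hilbert--Burch matrix. They read the homology of $J$ from the module $I/J\simeq\coker\Phi_2$, which they resolve by a Buchsbaum--Rim complex. Using the presentation of $J_F$ in \cite{BRST}, they deduce that the gradient ideal of a generic arrangement is of linear type. We keep the module $I/J$ and drop genericity. The Buchsbaum--Rim complex is then no longer exact, and its homology is what distinguishes arrangements with the same lattice.

The sections are organized as follows.

Section~\ref{block} sets up the module $I/J_F$ for an arbitrary arrangement. Adding one hyperplane enlarges it by a cyclic module. For a series connection of arrangements of rank at most three, this cyclic module is a tensor product and governs the projective dimension.

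Section~\ref{four} computes the cyclic module for plane arrangements whose lines have four directions. There are two possible answers, and a small linear system decides between them. It follows that the condition $\pd D(\cA)\le p$ is not combinatorial for any $p\ge1$ and $d\ge p+3$, and that a single lattice can carry any number of different projective dimensions.

Section~\ref{tame} turns to the dual module. We construct two arrangements of fifteen hyperplanes of rank four with the same lattice. One is tame and has a gradient ideal of linear type, while the other has neither property.

The principal statements are Theorem~\ref{main}, Corollary~\ref{sharp} and Theorem~\ref{main2}.

\section{Notation}

Throughout, $k$ is a field of characteristic zero and $R=k[x_1,\ldots,x_d]$ is standard graded, with irrelevant ideal $\fm$. An {\em arrangement} is a set $\cA=\{\alpha_1,\ldots,\alpha_n\}$ of pairwise non-proportional nonzero linear forms. We always assume that they span $R_1$, so that the rank of $\cA$ is $d$. We write $F=\alpha_1\cdots\alpha_n$, and $J_F$ is the ideal of partial derivatives of $F$.

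The following objects are attached to $\cA$.
\begin{enumerate}
\item[$\bullet$] The module $D(\cA)=\{\theta\in\Der_k(R):\theta(\alpha_i)\in(\alpha_i)\text{ for all }i\}$. It contains the Euler derivation $\theta_E$. The degree of a homogeneous derivation is the degree of its coefficients.
\item[$\bullet$] The module $\Omega^q(\cA)$ of rational $q$-forms $\omega$ such that $F\omega$ and $dF\wedge\omega$ are polynomial.
\item[$\bullet$] The {\em matroid} of $\cA$, which records the linearly dependent subsets. It carries the same information as the intersection lattice.
\end{enumerate}
These modules are reflexive, and $\Omega^1(\cA)\simeq D(\cA)^*$ (\cite{Sai}, \cite[Chapter 4]{OT}). Moreover, $D(\cA)$ is the direct sum of $R\theta_E$ and the syzygy module of the partial derivatives. Hence, for $d\ge2$,
\begin{equation}\label{pdJ}
\pd D(\cA)=\pd R/J_F-2=d-2-\depth R/J_F\le d-2.
\end{equation}

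\begin{Definition}\rm
A property of arrangements over $k$ is {\em combinatorial} if it depends only on the matroid. An arrangement is {\em tame} if $\pd\Omega^q(\cA)\le q$ for every $q$.
\end{Definition}

By reflexivity, every arrangement of rank at most three is tame, and one of rank four is tame if and only if $\pd\Omega^1(\cA)\le1$.

An ideal $J$ is of {\em linear type} if the natural surjections $\cS_i(J)\to J^i$ from its symmetric powers are all injective.

\section{The Hilbert--Burch matrix of an arrangement}\label{block}

\subsection{The lower block}

Let $C=[c_1\cdots c_n]$ be an $(n-d)\times n$ matrix over $k$ whose rows form a basis of the space of linear relations among the $\alpha_i$. Set
$$\Psi=\Psi(\cA):=[\,\alpha_1c_1\;\cdots\;\alpha_nc_n\,],\qquad Q(\cA):=\coker\Psi.$$
This is essentially the Steiner matrix of Dolgachev and Kapranov (\cite{DK}). The following lemma is known (see \cite{BRST} and \cite[Section 3]{LORS}), and we include the argument.

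\begin{Lemma}\label{basic}
There is an exact sequence
$$0\to D(\cA)\to R^n\stackrel{\Psi}{\longrightarrow}R^{n-d}\to Q(\cA)\to0.$$
If $n\ge2$ and $I=(F/\alpha_1,\ldots,F/\alpha_n)$, then $Q(\cA)\simeq I/J_F$.
\end{Lemma}

\begin{proof}
One has $\Psi(g_1,\ldots,g_n)^t=0$ exactly when the $g_i\alpha_i$ satisfy every linear relation that the $\alpha_i$ do. This means that there is a unique derivation with $\theta(\alpha_i)=g_i\alpha_i$ for all $i$, which gives the sequence.

The ideal $I$ is perfect of codimension two. Its Hilbert--Burch matrix $\phi$ has columns $\alpha_ie_i-\alpha_ne_n$, for $i<n$. Let $A=(\partial\alpha_i/\partial x_j)$, and choose a scalar matrix $C'$ such that $C'A$ is the identity. As $CA=0$, the matrix
$$\left[\begin{matrix}\Phi_1\\ \hline \Phi_2\end{matrix}\right]:=\left[\begin{matrix}C'\\ \hline C\end{matrix}\right]\phi$$
presents $I$ on a set of generators whose first $d$ members are the partial derivatives of $F$. Thus $J_F$ is generated by the maximal minors fixing $\Phi_2$, and $I/J_F\simeq\coker\Phi_2$.

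The columns of $\Phi_2$ are $\alpha_ic_i-\alpha_nc_n$. Their sum is $-n\alpha_nc_n$, because $\sum_i\alpha_ic_i=0$. So $\Phi_2$ and $\Psi$ have the same image.
\end{proof}

\subsection{Adding a hyperplane}

For an arrangement $\cB$ and a nonzero linear form $\alpha$, set
$$\fa(\cB,\alpha):=\{\theta(\alpha):\theta\in D(\cB)\}.$$
This is a proper homogeneous ideal containing $\alpha=\theta_E(\alpha)$. It goes back to Terao's work on addition and deletion (\cite{Ter}).

\begin{Lemma}\label{add}
If $\cA=\cB\cup\{\alpha\}$ is an arrangement properly containing $\cB$, there is an exact sequence
$$0\to R/\fa(\cB,\alpha)\to Q(\cA)\to Q(\cB)\to0.$$
\end{Lemma}

\begin{proof}
Write $\cB=\{\alpha_1,\ldots,\alpha_n\}$ and $\alpha=\sum b_i\alpha_i$. One may take
$$\Psi(\cA)=\left[\begin{array}{c|c}\Psi(\cB)&0\\ \hline b_1\alpha_1\;\cdots\;b_n\alpha_n&-\alpha\end{array}\right].$$
Dropping the last coordinate maps $Q(\cA)$ onto $Q(\cB)$, and the kernel is generated by the last basis vector. The annihilator of this generator consists of the elements $\sum b_ig_i\alpha_i-h\alpha$ with $(g_i)\in\ker\Psi(\cB)$ and $h\in R$. By Lemma~\ref{basic}, it is $\fa(\cB,\alpha)$.
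\end{proof}

We apply this to the operation known in matroid theory as series connection.

\begin{Proposition}\label{series}
Let $s\ge2$. For $1\le i\le s$, let $\cB_i$ be an arrangement in a polynomial ring $R^{(i)}$ in at most three variables, and let $z_i\in R^{(i)}$ be a nonzero linear form. In $R=R^{(1)}\otimes_k\cdots\otimes_kR^{(s)}$ consider
$$\cA=\cB_1\cup\cdots\cup\cB_s\cup\{z_1+\cdots+z_s\},$$
and set $p_i=\pd R^{(i)}/\fa(\cB_i,z_i)$. Then$:$
\begin{enumerate}
\item[{\rm(a)}] The matroid of $\cA$ depends only on the matroids of the lists $(\cB_i,z_i)$.
\item[{\rm(b)}] If $p_1+\cdots+p_s\ge3$, then $\pd D(\cA)=p_1+\cdots+p_s-2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $\cB=\bigcup\cB_i$ and $\alpha=\sum z_i$.

(a) The rank of a subset $E\subset\cB$ is the sum of the ranks of the sets $E\cap\cB_i$. Also, $\alpha$ lies in the span of $E$ if and only if each $z_i$ lies in the span of $E\cap\cB_i$.

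(b) The matrix $\Psi(\cB)$ is block diagonal, so $Q(\cB)$ and $D(\cB)$ are the direct sums of the extensions to $R$ of the $Q(\cB_i)$ and the $D(\cB_i)$, respectively. It follows that $\pd Q(\cB)\le3$ and
$$R/\fa(\cB,\alpha)\simeq\bigotimes_{i=1}^sR^{(i)}/\fa(\cB_i,z_i).$$
Tensoring minimal resolutions over $k$, we see that this module has projective dimension $e:=\sum p_i\ge3$.

Lemma~\ref{add} gives $\pd Q(\cA)\le\max\{e,3\}=e$ and $e\le\max\{\pd Q(\cA),2\}$. Thus $\pd Q(\cA)=e$, and Lemma~\ref{basic} concludes the proof.
\end{proof}

The simplest factor is $\cB_i=\{w\}\subset k[w]$ with $z_i=w$, for which $p_i=1$. It remains to find a plane factor whose $p_i$ is not combinatorial.

\section{Plane arrangements with four directions}\label{four}

\subsection{The setting}

Let $R=k[x,y,z]$. Fix pairwise independent linear forms $\ell_1,\ldots,\ell_4\in k[x,y]$ and finite sets $A_i\subset k$ of sizes $m_i\ge1$. Consider the arrangement
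$$\cB=\{\ell_i-az:1\le i\le4,\ a\in A_i\},$$
which has $n=\sum m_i$ lines. Put
$$P_i=\prod_{a\in A_i}(\ell_i-az),\qquad \Delta=\ell_1\ell_2\ell_3\ell_4,\qquad B=\prod_{i=1}^4\ell_i^{m_i-1}.$$
Then $F=P_1P_2P_3P_4\equiv B\Delta\pmod z$, and $\deg B=n-4$.

In the affine plane $z=1$ we have four families of parallel lines. Let $T\subset k^2$ be the set of points lying on three of the lines. For $X=(X_1,X_2)\in T$, write
\begin{enumerate}
\item[$\bullet$] $\ell_X$ for the form $\ell_i$ of the family that has no line through $X$;
\item[$\bullet$] $F_X$ for the product of the $n-3$ forms of $\cB$ that do not vanish at $X$;
\item[$\bullet$] $\partial_X=X_1\partial_x+X_2\partial_y$, and $\fp_X=(x-X_1z,\,y-X_2z)$.
\end{enumerate}
We assume throughout that no affine point lies on four lines, and that the forms $\ell_X$, for $X\in T$, are not all equal. Note that $F_X\equiv B\ell_X\pmod z$.

Our aim is to compute $\fa(\cB,z)$. We do so through the module
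$$K=\{v\in D(\cB):v(z)=0\}=\{v\in R\partial_x+R\partial_y:P_i\text{ divides }v(\ell_i)\text{ for all }i\}.$$
Since $z$ does not divide $F$, a polynomial derivation $\theta$ belongs to $D(\cB)$ whenever $z\theta$ does.

Let $\ee=x\partial_x+y\partial_y$, and let $\xi_i\in k\partial_x+k\partial_y$ be nonzero with $\xi_i(\ell_i)=0$. The module $K$ contains
$$v_i=(F/P_i)\,\xi_i\quad(1\le i\le4),\qquad \eta_X=F_X\,(\ee-z\partial_X)\quad(X\in T),$$
of degrees $n-m_i$ and $n-2$, respectively.

\subsection{The homology of a Buchsbaum--Rim complex}

\begin{Lemma}\label{span}
Every homogeneous element of $K$ of degree $n-2$ can be written as
$$\sum_{X\in T}s_X\eta_X+\sum_{i=1}^4g_iv_i,$$
where $s_X\in k$ and $g_i$ is a form of degree $m_i-2$ $($zero if $m_i=1)$.
\end{Lemma}

\begin{proof}
Let $[\gamma_1\cdots\gamma_4]$ be a $2\times4$ scalar matrix whose rows span the relations among the $\ell_i$. Any two of its columns are independent, because any two of the $\ell_i$ are. The map $v\mapsto(v(\ell_i)/P_i)_i$ identifies $K$ with the kernel of $\Phi=[P_1\gamma_1\cdots P_4\gamma_4]$.

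Consider the Buchsbaum--Rim complex (\cite[Section A2.6]{Eis})
$$0\to R^2\to R^4\to R^4\stackrel{\Phi}{\longrightarrow}R^2.$$
The image of the middle map is generated by the four syzygies given by Cramer's rule. Up to nonzero scalars, these are $v_1,\ldots,v_4$. So, with $K_0=\sum Rv_i$, the first homology of the complex is $H=K/K_0$.

The complex is exact locally at any prime not containing the ideal of maximal minors $I_2(\Phi)=(P_iP_j:i<j)$. This ideal vanishes only where three of the $P_i$ do. Hence the support of $H$ consists at most of $\fm$ and the primes $\fp_X$.

\smallskip
{\sc Claim 1.} $H^0_\fm(H)=0$.

A relation $\sum g_iv_i=0$ reads $\sum(g_i/P_i)\xi_i=0$. As the $P_i$ are pairwise coprime, each $g_i/P_i$ is a polynomial. So the syzygy module of the $v_i$ is isomorphic to the kernel of a scalar matrix, and is free. Thus $\depth K_0\ge2$. Since $K$ is torsion-free, the claim follows.

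\smallskip
{\sc Claim 2.} Locally at $\fp_X$, the module $K$ is generated by $\ee-z\partial_X$ and $K_0$, and $K_0$ consists of the elements of $K$ whose coefficients lie in $\fp_X^2$.

Say $\ell_X=\ell_4$, and let $\beta_i=\ell_i-\ell_i(X)z$, for $i\le3$, be the three lines through $X$. Locally, $K$ is extended from the module of logarithmic derivations of $\beta_1\beta_2\beta_3$ in the two variables $x-X_1z$ and $y-X_2z$. By Saito's criterion, that module is free with basis $\ee-z\partial_X$ and $\beta_1\beta_2\xi_3$. So its part of degree two has dimension three, and generates all its elements of order at least two.

The derivations $\beta_2\beta_3\xi_1$, $\beta_1\beta_3\xi_2$, $\beta_1\beta_2\xi_3$ are linearly independent, hence span this part. Up to local units they are $v_1,v_2,v_3$, while $v_4$ has order three. This proves the claim.

\smallskip
Now let $v\in K$ have degree $n-2$. By Claim 2 and homogeneity, $v$ is congruent modulo $\fp_X^2$ to a scalar multiple of $z^{n-3}(\ee-z\partial_X)$. The same holds for $\eta_X$, with the nonzero scalar $F_X(X,1)$. For $Y\in T$ different from $X$, the form $F_Y$ is divisible by at least two of the lines through $X$, so $\eta_Y\equiv0$ modulo $\fp_X^2$.

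Therefore, for suitable scalars $s_X$, the class of $v-\sum s_X\eta_X$ in $H$ vanishes at every $\fp_X$. By Claim 1 it is zero.
\end{proof}

Next we expand along the line $z=0$. A bar denotes reduction modulo $z$, and we compute with coefficients in $k(x,y)$.

\begin{Lemma}\label{expand}
Given scalars $s_X$, set
$$\eta=\sum s_X\eta_X,\qquad\sigma=\sum s_X\ell_X,\qquad\mu=\sum s_X\ell_X\partial_X.$$
Then $\overline\eta=B\sigma\ee$. If $\sigma=0$, then
\begin{equation}\label{next}
\overline{\eta/z}=B\left[\Big(\sum_{i=1}^4\frac{\mu(\ell_i)}{\ell_i}-\Div\mu\Big)\ee-\mu\right],
\end{equation}
where $\Div\mu=\sum s_X\ell_X(X)$ is the divergence of $\mu$. For $\mu=c\,\ee$ with $c\in k$, the right side of \eqref{next} equals $cB\ee$.
\end{Lemma}

\begin{proof}
Let $\tau=\sum_i\sum_{a\in A_i}a/\ell_i$, so that $F\equiv B\Delta(1-\tau z)$ modulo $z^2$. Dividing by the three forms $\ell_i-\ell_i(X)z$ with $\ell_i\neq\ell_X$ gives
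$$F_X\equiv B\left[\ell_X+z\Big(\ell_X\sum_{i=1}^4\frac{\ell_i(X)}{\ell_i}-\ell_X(X)-\tau\ell_X\Big)\right]\pmod{z^2}.$$
Multiply by $s_X(\ee-z\partial_X)$ and sum over $X$. Since $\mu(\ell_i)=\sum s_X\ell_X\,\ell_i(X)$, we get
$$\eta\equiv B\sigma\ee+zB\left[\Big(\sum_{i=1}^4\frac{\mu(\ell_i)}{\ell_i}-\Div\mu-\tau\sigma\Big)\ee-\mu\right]\pmod{z^2}.$$
This proves the first two assertions. If $\mu=c\,\ee$, the bracket in \eqref{next} is $(4c-2c)\ee-c\,\ee=c\,\ee$.
\end{proof}

\subsection{A linear criterion}

\begin{Proposition}\label{criterion}
Consider the linear system
\begin{equation}\label{system}
\sum_{X\in T}s_X\ell_X=0,\qquad\sum_{X\in T}s_X\ell_X\partial_X=\ee
\end{equation}
in the scalar unknowns $s_X$.
\begin{enumerate}
\item[{\rm(i)}] If it has a solution, then $\fa(\cB,z)=(z,B)$ and $\pd R/\fa(\cB,z)=2$.
\item[{\rm(ii)}] If it has none, then $\fa(\cB,z)=(z,xB,yB)$ and $\pd R/\fa(\cB,z)=3$.
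\end{enumerate}
\end{Proposition}

\begin{proof}
Write $\fa=\fa(\cB,z)$. For $\theta\in D(\cB)$, the derivation $\theta(z)\theta_E-z\theta$ lies in $K$. Applying it to $\ell_i$ and reducing modulo $z$, we see that $\ell_i^{m_i}$ divides $\overline{\theta(z)}\,\ell_i$. Hence $\fa\subset(z,B)$.

The derivation $\partial_X+\partial_z$ kills the three forms vanishing at $X$. So $F_X(\partial_X+\partial_z)\in D(\cB)$, and $F_X\in\fa$. As $\overline{F_X}=B\ell_X$ and the $\ell_X$ span the linear forms in $x,y$, we get $(z,xB,yB)\subset\fa$.

Thus $\fa$ is one of the two ideals in the statement. The first is a complete intersection of codimension two, since $n\geq5$. Modulo the second, $B$ is a nonzero socle element. It remains to show that $B\in\fa$ if and only if \eqref{system} has a solution.

Suppose that $(s_X)$ is a solution. By Lemma~\ref{expand}, $v=\eta/z$ belongs to $K$ and $\overline v=B\ee$. Then $\theta=(B\theta_E-v)/z$ is a polynomial derivation. It lies in $D(\cB)$, and $\theta(z)=B$.

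Conversely, suppose that $\theta(z)=B$ for some $\theta\in D(\cB)$, which we may take homogeneous of degree $n-4$. Then $v=B\theta_E-z\theta\in K$ has degree $n-3$, and $\overline v=B\ee$. By Lemma~\ref{span},
\begin{equation}\label{zv}
zv=\eta+\sum g_iv_i,\qquad \eta=\sum s_X\eta_X,\qquad\deg g_i=m_i-2.
\end{equation}
Define $\sigma$ and $\mu$ as in Lemma~\ref{expand}. Reducing \eqref{zv} modulo $z$ and dividing by $B\Delta$ yields
$$0=\frac{\sigma}{\Delta}\,\ee+\sum_{i=1}^4\frac{\overline{g_i}}{\ell_i^{m_i}}\,\xi_i.$$
If $\overline{g_i}\neq0$, the corresponding term has a pole of order at least two along $\ell_i$. All other terms have at most a simple pole there. Hence every $\overline{g_i}$ vanishes, and so $\sigma=0$.

Write $g_i=zg_i'$, with $\deg g_i'=m_i-3$. Divide \eqref{zv} by $z$, reduce modulo $z$ and divide by $B\Delta$. By \eqref{next},
$$\frac1\Delta\,\ee=\frac1\Delta\left[\Big(\sum_{i=1}^4\frac{\mu(\ell_i)}{\ell_i}-\Div\mu\Big)\ee-\mu\right]+\sum_{i=1}^4\frac{\overline{g_i'}}{\ell_i^{m_i}}\,\xi_i.$$
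This time a nonzero $\overline{g_i'}$ gives a pole of order at least three along $\ell_i$, while the other terms have poles of order at most two. So the last sum vanishes.

It follows that the linear vector field $\mu$ is a multiple of $\ee$ by a rational function. Hence $\mu=c\,\ee$ with $c\in k$, and the last assertion of Lemma~\ref{expand} gives $c=1$. Thus $(s_X)$ solves \eqref{system}.
\end{proof}

The system \eqref{system} depends on the positions of the triple points, of which the matroid keeps only a partial record. Set $U=k\setminus\{0,\frac12,1,2\}$.

\begin{Example}\label{nine}\rm
For $t\in U$, let $\cB_t$ be the arrangement of nine lines given by
$$\begin{array}{c|cccc}
\ell_i&x&y&x+y&x-y\\ \hline
A_i&\{0,t\}&\{0,1\}&\{1,2,t,2t\}&\{0\}
\end{array}$$
The four elements of $A_3$ are distinct.

We list the triple points. On the line $x=y$, the first three families cut out the points with $x$ in $\{0,t\}$, in $\{0,1\}$ and in $\{\frac12,1,\frac t2,t\}$, respectively. For $t\in U$, exactly $0$, $1$ and $t$ occur in two of these sets, and nothing occurs in all three. The first two families meet at $(0,0)$, $(0,1)$, $(t,0)$, $(t,1)$, and only the second and third of these points have $x+y\in A_3$. So there is no affine quadruple point, and $T$ consists of
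$$\begin{array}{c|ccccc}
X&(0,0)&(1,1)&(t,t)&(0,1)&(t,0)\\ \hline
\ell_X&x+y&x&y&x-y&x-y
\end{array}$$
On the line $z=0$, the lines meet according to their families. Therefore the matroid of $(\cB_t,z)$ does not depend on $t\in U$.

With unknowns $s_1,\ldots,s_5$ in the order of the table, \eqref{system} becomes
\begin{align*}
s_1(x+y)+s_2x+s_3y+(s_4+s_5)(x-y)&=0,\\
s_2x+ts_3y+ts_5(x-y)&=x,\\
s_2x+ts_3y+s_4(x-y)&=y.
\end{align*}
The last two equations are equivalent to $s_3=s_5$, $s_2=1-ts_5$ and $s_4=-s_2$. Given these, the first says that $s_1=-s_5=-s_2$. So the system is solvable if and only if $(1+t)s_5=1$ is. By Proposition~\ref{criterion},
$$\pd R/\fa(\cB_t,z)=\begin{cases}2&\text{if }t\neq-1,\\3&\text{if }t=-1.\end{cases}$$
\end{Example}

\begin{Remark}\rm
At $t=-1$ the points $(0,0)$ and $(t,1)$ both lie on $x+y=0$. This line is not in the arrangement, so the matroid does not notice. It plays the part of the conic in Ziegler's example (\cite{Zie}, \cite{DST}).
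\end{Remark}

\subsection{The main theorem}

\begin{Theorem}\label{main}
Let $r\ge1$, $p\ge\max\{1,2r-2\}$ and $d\ge p+r+2$ be integers. There is a family of arrangements $\cA_{\bf t}$ of rank $d$, for ${\bf t}=(t_1,\ldots,t_r)\in U^r$, with coefficients in $\mathbb Z[{\bf t}]$, such that$:$
\begin{enumerate}
\item[{\rm(a)}] The matroid of $\cA_{\bf t}$ does not depend on ${\bf t}$.
\item[{\rm(b)}] $\pd D(\cA_{\bf t})=p+\#\{i:t_i=-1\}$.
\end{enumerate}
In particular, one matroid has realizations over $k$ of each of the projective dimensions $p,p+1,\ldots,p+r$.
\end{Theorem}

\begin{proof}
Set $m=p-2r+2$. Then $m\ge0$ and $r+m\ge2$. Apply Proposition~\ref{series} to the $r$ factors $(\cB_{t_i},z)$ of Example~\ref{nine} and $m$ factors $(\{w\},w)$, all in separate variables. The resulting arrangement has rank $3r+m=p+r+2$, and its matroid is constant.

If exactly $j$ of the $t_i$ equal $-1$, the numbers $p_i$ add up to $2r+j+m=p+j+2\ge3$. So the projective dimension is $p+j$.

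To raise the rank by one, adjoin a new variable and add it to the arrangement. This appends a zero column to $\Psi$, and changes neither conclusion.
\end{proof}

The family in the Introduction is the case $r=p=1$, $d=4$. By \eqref{pdJ}, its gradient ideal is saturated exactly when $t\neq-1$.

\begin{Corollary}\label{sharp}
Let $p\ge1$. Among arrangements of rank $d$ over $k$, the condition $\pd D(\cA)\le p$ is combinatorial if and only if $d\le p+2$, in which case it always holds.
\end{Corollary}

\begin{proof}
Use \eqref{pdJ} for $d\le p+2$, and Theorem~\ref{main} with $r=1$ for $d\ge p+3$.
\end{proof}

\begin{Remark}\rm
For $k=\mathbb C$ the parameter space $U^r$ is connected. By Randell's theorem (\cite{Ran}), the members of a smooth one-parameter family with constant lattice have diffeomorphic complements. Hence $\pd D(\cA)$ is not determined by the lattice together with the diffeomorphism type of the complement.
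\end{Remark}

\section{Tameness and linear type}\label{tame}

In this section $d=4$, the first rank in which an arrangement can fail to be tame.

\subsection{Relations among the triple relations}

Assume that any four forms of $\cA$ span a space of dimension at least three. Let $\mathcal T$ be the set of dependent triples in $\cA$. For $X\in\mathcal T$, let $\rho_X\in k^n$ be the linear relation among its three forms, and let $\fp_X$ be the prime of codimension two that they generate.

Dependencies among such relations were studied by Brandt and Terao (\cite{BT}). One of them is present in the non-tame ``bracelet'' arrangement of \cite{Wal}.

\begin{Proposition}\label{forms}
Assume moreover that $\sum_{X\in\mathcal T}\fp_X=\fm$, and that every proper subfamily of $(\rho_X)_{X\in\mathcal T}$ is linearly independent. Then $\cA$ is tame if and only if the whole family is linearly independent.
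\end{Proposition}

\begin{proof}
The target of $\Psi$ is $R\otimes_kV^*$, where $V\subset k^n$ is the space of relations among the forms of $\cA$. The column $c_i$ is the $i$th coordinate function on $V$. Evaluation at the $\rho_X$ defines a map $\pi$, and we get a complex
$$\mathbb G:\quad R^n\stackrel{\Psi}{\longrightarrow}R\otimes_kV^*\stackrel{\pi}{\longrightarrow}\bigoplus_{X\in\mathcal T}R/\fp_X,$$
placed in cohomological degrees $0,1,2$. By Lemma~\ref{basic}, $H^0(\mathbb G)=D(\cA)$.

Let $\fq$ be a prime ideal. By Nakayama's lemma, $H^2(\mathbb G)_\fq=0$ if and only if the $\rho_X$ with $\fp_X\subset\fq$ are independent. By the hypotheses, $H^2(\mathbb G)$ has finite length, and it vanishes exactly when the whole family is independent.

Next suppose that $\fq$ has height at most two. The $c_i$ with $\alpha_i\notin\fq$ span the annihilator of the space of relations among the forms lying in $\fq$. So $Q(\cA)_\fq=0$, unless these forms make up a triple $X$. In that case $\fq=\fp_X$, and $\pi$ identifies $Q(\cA)_\fq$ with $(R/\fp_X)_\fq$. Hence the support of $H^1(\mathbb G)$ has codimension at least three.

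The map $\Psi^t$ is injective, since $Q(\cA)$ is torsion. Also $\Ext^i_R(R/\fp_X,R)=0$ for $i\ne2$. Therefore $\RHom_R(\mathbb G,R)$ has cohomology only in degree zero. Call this module $L$. Dualizing again,
$$\Ext^i_R(L,R)\simeq H^i(\mathbb G)\quad\text{for all }i.$$
For $i\ge1$, these modules have support of codimension at least $i+2$. So $\depth L_\fq\ge\min\{2,\dim R_\fq\}$ for all $\fq$, and $L$ is reflexive. Consequently $L\simeq D(\cA)^*\simeq\Omega^1(\cA)$.

Thus $\pd\Omega^1(\cA)\le1$ if and only if $H^2(\mathbb G)=0$.
\end{proof}

\subsection{Torsion in the symmetric square}

Walther proved that the gradient ideal of a tame arrangement over $\mathbb C$ is of linear type (\cite[Section 3]{Wal}). In rank four the converse also holds.

\begin{Proposition}\label{torsion}
If an arrangement $\cA$ of rank four is not tame, then $\cS_2(J_F)$ has nonzero torsion. In particular, $J_F$ is not of linear type.
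\end{Proposition}

\begin{proof}
Let $E=\Der_k(R)$, and let $Z_i\subset\bigwedge^iE$ be the kernel of the contraction $\iota_{dF}$. Then $J_F\simeq E/Z_1$. There is an exact sequence
\begin{equation}\label{sym}
0\to Z_2\stackrel{\kappa}{\longrightarrow}Z_1\otimes E\to\cS_2(E)\to\cS_2(J_F)\to0,\qquad\kappa(\zeta)=\sum_j\iota_{dx_j}\zeta\otimes\partial_{x_j}.
\end{equation}
Indeed, the kernel of $E\otimes E\to\cS_2(E)$ is $\bigwedge^2E$, and it meets $Z_1\otimes E$ in $Z_2$.

\smallskip
{\sc Claim.} $H^2_\fm(Z_2)\neq0$.

Contracting with the volume form identifies $Z_2$ with the module of polynomial $2$-forms $\omega$ such that $dF\wedge\omega=0$. Contracting this equation with $\theta_E$ gives $\omega=dF\wedge\iota_{\theta_E}\omega/(nF)$. Thus $dF\wedge-$ maps $\Omega^1(\cA)$ onto $Z_2$. Its kernel is $R\,dF/F$, because $J_F$ has codimension two. So $H^2_\fm(Z_2)\simeq H^2_\fm(\Omega^1(\cA))$. The latter is nonzero, as $\Omega^1(\cA)$ has depth two. This proves the claim.

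\smallskip
Let $\alpha\in\cA$ and $\zeta\in Z_2$. Modulo $\alpha$ one has $0=\iota_{dF}\zeta\equiv(F/\alpha)\,\iota_{d\alpha}\zeta$, so $\alpha$ divides $\iota_{d\alpha}\zeta$. Hence the map $\iota_{d\alpha}:Z_2\to Z_1$ is $\alpha$ times another $R$-linear map $Z_2\to Z_1$. It therefore kills the socle of $H^2_\fm(Z_2)$, which is nonzero by the claim.

The forms of $\cA$ span $R_1$, so $\kappa$ also kills this socle. By \eqref{sym}, the module $H^0_\fm(\cS_2(J_F))$ maps onto the kernel of $H^2_\fm(\kappa)$, and is therefore nonzero.
\end{proof}

\subsection{Two arrangements from the Petersen graph}

\begin{Theorem}\label{main2}
There are two arrangements $\cA$ and $\cA'$ of fifteen hyperplanes of rank four, defined over $\mathbb Q$ and with the same matroid, such that$:$
\begin{enumerate}
\item[{\rm(a)}] $\cA$ is tame, and its gradient ideal is of linear type.
\item[{\rm(b)}] $\cA'$ is not tame, and its gradient ideal is not of linear type.
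\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\Gamma$ be the Petersen graph, with an arbitrary orientation. It is connected and cubic, has ten vertices and fifteen edges, and has girth five. For a set $W$ of vertices, let $\delta(W)$ be the set of edges with exactly one end in $W$. Call $\delta(W)$ a {\em small cut} if $W$ is a single vertex or a pair of adjacent vertices. Small cuts have three or four edges.

If $|W|=3,4,5$, then $W$ spans at most $2,3,5$ edges, respectively, and so $|\delta(W)|\ge5$. Passing to complements, $|\delta(W)|\ge5$ whenever $3\le|W|\le7$. Two non-adjacent vertices give six edges. Hence every nonempty $\delta(W)$ with at most four edges is a small cut.

Let $\{\varepsilon_e\}$ be the basis of $\mathbb Q^{15}$ indexed by the edges. Given nonzero weights $q_e\in\mathbb Q$, set
$$\rho_u=\sum_{e\text{ leaves }u}\varepsilon_e-\sum_{e\text{ enters }u}q_e\varepsilon_e$$
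for each vertex $u$, and let $N$ be the span of the $\rho_u$. If $e$ goes from $u$ to $u'$, its coefficient in $\sum s_u\rho_u$ is $s_u-q_es_{u'}$. We use two choices of weights.

\smallskip
\underline{Case 1.} The $q_e$ are distinct prime numbers.

Let $s\neq0$, and let $\Gamma_0$ be the spanning subgraph formed by the edges with coefficient zero. Let $W$ be the vertex set of a connected component of $\Gamma_0$ on which $s$ is not identically zero. Then $s$ vanishes nowhere on $W$. This component is a tree, since a cycle in it would give a relation $\prod q_e^{\pm1}=1$.

So the support of $\sum s_u\rho_u$ contains all but $|W|-1$ of the edges meeting $W$, and in particular it contains $\delta(W)$. If $|W|\le2$, the support contains a small cut. If $3\le|W|\le7$, it has at least five elements. If $|W|\ge8$, it has at least $\frac32|W|-(|W|-1)\ge5$ elements. In particular, the $\rho_u$ are linearly independent.

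\smallskip
\underline{Case 2.} All $q_e$ equal $1$.

The only dependency among the $\rho_u$, up to a scalar, is $\sum\rho_u=0$. If $s$ is not constant, the support of $\sum s_u\rho_u$ contains the nonempty set $\delta(W)$, where $W$ is a level set of $s$. So the support contains a small cut or has at least five elements.

\smallskip
In both cases each small cut is the support of an element of $N$: take $\rho_u$, or the combination of $\rho_u$ and $\rho_{u'}$ that cancels on the edge $uu'$. Thus, in both cases, a set of at most four of the $\varepsilon_e$ is dependent in $\mathbb Q^{15}/N$ if and only if it contains a small cut.

The space $\mathbb Q^{15}/N$ has dimension five in Case 1 and six in Case 2. Map it onto the linear forms of $\mathbb Q[x_1,\ldots,x_4]$ by a linear map general enough that every independent set of at most four of the $\varepsilon_e$ stays independent. The images of the $\varepsilon_e$ form an arrangement $\cA$ in Case 1 and an arrangement $\cA'$ in Case 2. Both have rank four and the same dependent sets of size at most four, so they have the same matroid.

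Their dependent triples are the ten sets $\delta(\{u\})$, with relations $\rho_u$. Two such triples share at most one form, so any four forms span a space of dimension at least three. Every form lies in some triple, and any nine of the $\rho_u$ are independent. So Proposition~\ref{forms} applies, and shows that $\cA$ is tame while $\cA'$ is not.

The assertions on linear type follow from Walther's theorem and Proposition~\ref{torsion}. All these properties are unaffected by extension of the ground field.
\end{proof}

Two questions remain. The first is Terao's conjecture, which is the case $p=0$ omitted from Corollary~\ref{sharp}. The second arises because, in Theorem~\ref{main}, a large gap is obtained only when the smaller value is large too.

\begin{Question}\rm
Is there, for every $d\geq5$, a matroid of rank $d$ with two realizations over $k$ of projective dimensions $1$ and $d-2$?
\end{Question}

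\end{document}
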